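\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{spec}}
\newtheorem*{thmB}{Theorem \ref{type}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tdiff}{tdiff}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Specialisation of the Galois groupoid]{A short proof of the specialisation theorem for the Galois groupoid of a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the specialisation theorem of Casale and Davy for the Galois groupoid of a vector field with parameters. The dimension of the groupoid is given by the transcendence degree of explicit power series, and algebraic independence of power series is detected by minors.
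\end{abstract}

\maketitle

\section{Introduction}

\subsection{Differential Galois theories and parameters}

Picard--Vessiot theory attaches an algebraic group to a linear differential equation. Following early work of J.~Drach and E.~Vessiot, two theories were built for nonlinear equations. That of H.~Umemura \cite{U1} starts from the Taylor series of the general solution and its derivatives with respect to the initial conditions. That of B.~Malgrange \cite{M1} produces a groupoid of jets, the Galois groupoid. They are compared in \cite{U2} and in the letters \cite{M2}, where the groupoid is obtained from the partial differential equations satisfied by the solutions.

In a family of equations, a special member should not have a larger Galois group than the general one. For linear equations, results of this kind are due to L.~Goldman \cite{Go}, M.~F.~Singer \cite{Si} and Y.~Andr\'e \cite{An}. For rational vector fields, the theorem is due to G.~Casale and D.~Davy \cite{Da,CD}.

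Their proof passes to the bundle of frames, establishes that three definitions of the groupoid agree, and specialises a fibre product over the space of rational first integrals. It rests on two theorems of P.~Bonnet \cite{Bo}: the Zariski closure of a general leaf of a foliation has maximal dimension, and these closures are the fibres of a rational map. In \cite{CD2} the same authors give a shorter argument for the dimension statement in the case of rational maps. It uses the Hilbert polynomials of orbit closures and the fibration theorem of E.~Amerik and F.~Campana \cite{AC}.

\subsection{The results}

The method can be seen on the second Painlev\'e equation, whose vector field is
\[
X=\frac{\partial}{\partial x}+v\frac{\partial}{\partial u}+(2u^3+xu+q)\frac{\partial}{\partial v}.
\]
The components of its flow, and their derivatives in $x,u,v$, are power series in the time $\tau$ with coefficients in $\mathbb{Q}[x,u,v,q]$. The size of the groupoid counts how many of them are algebraically independent. Independence means that countably many determinants formed from the coefficients are nonzero. A determinant which is nonzero for one value of $q$ is nonzero for all but finitely many values.

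Let $\rho:M\to S$ be a smooth morphism with connected fibres $M_q$ between smooth irreducible complex varieties, and let $X$ be a rational vector field tangent to the fibres. Call $q\in S$ \emph{admissible} if $M_q$ meets the domain of $X$, that is, if $X|_q$ is defined. \emph{General} means outside a countable union of proper closed subvarieties. We write $\dim_S$ for $\dim-\dim S$. The following statements are Th\'eor\`emes 4.8 and 4.9 of \cite{CD}.

\begin{thmA}
For every admissible $q$ and every $k$,
\[
\Gal_k(X|_q)\subset \Gal_k(X/S)|_{M_q\times M_q}
\quad\text{and}\quad
\dim\Gal_k(X|_q)\le\dim_S\Gal_k(X/S).
\]
For general $q$, both are equalities for every $k$.
\end{thmA}

\begin{thmB}
Let $q_0$ be admissible. For general $q$, the differential types satisfy
\[
\tdiff\Gal(X|_{q_0})\le\tdiff\Gal(X|_q).
\]
\end{thmB}

Our proof uses no frames, first integrals, Hilbert polynomials or theorems on closures of leaves. The inclusion and the statements on dimensions need only Taylor's formula and linear algebra. The equality of the two varieties needs in addition Bertini's theorem on the irreducibility of fibres.

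The ingredients are known. The power series are Umemura's, and Proposition \ref{taylor} is a version with parameters of the description in \cite{U2,M2}. Minors of a matrix of iterated derivatives occur in \cite[Lemma 3.1]{Bo}. Irreducibility of general fibres is a familiar tool for specialising relations between functions in transcendence theory (see \cite[Appendix I]{AF}). Our contribution is to observe that, applied over the function field of the source, they give the whole theorem directly.

\subsection{Organisation of the article}

Section 2 fixes the notation for jets. Section 3 defines the groupoid and computes its dimension. Section 4 proves the two theorems; the whole argument is Proposition \ref{taylor}, Lemma \ref{minors} and \S\ref{secspec}.

Two complements are not used in that argument. In \S\ref{other} we recover the other definitions of the groupoid, and in Section 5 the application to the Painlev\'e equations.

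\section{The jet spaces}

We keep $\rho:M\to S$ and $X$ as above, and put $m=\dim M-\dim S$. The map $\rho$ is open, so the admissible points form a dense open set. The nonempty fibres are smooth and connected, hence irreducible. Put $K=\C(M)$ and $K_q=\C(M_q)$.

\subsection{The groupoid of $S$-automorphisms}

A \emph{chart} is a nonempty affine open set $U\subset M$ on which $X$ is regular, together with functions $x_1,\dots,x_m$ in $A=\mathcal{O}(U)$ whose differentials form a basis of $\Omega^1_{U/S}$. The dual vector fields $\partial_1,\dots,\partial_m$ commute and are tangent to the fibres. Charts cover the domain of $X$. For $q\in\rho(U)$, the set $U_q=U\cap M_q$ is a chart for $X|_q$, the base being a point.

Let $\Aut_k(M/S)$ be the variety of $k$-jets $j^k_p\phi$ of invertible germs $\phi:(M_q,p)\to(M_{q'},p')$. It has source and target maps $s,t$ to $M$, and an identity section $\iota(p)=j_p^k\mathrm{id}$. Its part above $M_q\times M_q$ is $\Aut_k(M_q)$. Its part above $U\times U$ is affine, with ring
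\[
B=(A\otimes_\C A)\bigl[y_i^\alpha:\ 1\le i\le m,\ 1\le|\alpha|\le k\bigr][1/\mathrm{jac}].
\]
Here $a\otimes b=(a\circ s)(b\circ t)$ and $y_i^\alpha(j_p^k\phi)=\partial^\alpha(x_i\circ\phi)(p)$. The function $\mathrm{jac}$ is the Jacobian determinant, and is omitted if $k=0$.

\subsection{Prolongation of the vector field}

The local flow of $X$ acts on jets by $j_p^k\phi\mapsto j_p^k(\exp(\tau X)\circ\phi)$. Let $D$ be the generator of this action, written $R_k^tX$ in \cite{CD}. By the chain rule it is a rational vector field, regular at the jets whose target lies in the domain of $X$. In particular it is a derivation of $B$. Its integral curve through $\iota(p)$ is $\tau\mapsto j_p^k\exp(\tau X)$.

A closed subvariety is \emph{tangent} to $D$ if its ideal sheaf is stable under $D$ wherever $D$ is regular. It is enough to check this along a dense open subset of the subvariety.

\section{The Galois groupoid}

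\subsection{Definition}

We take the topological definition of \cite[\S3.1.2]{CD}.

\begin{definition}
The Galois groupoid of order $k$, $\Gal_k(X/S)$, is the smallest closed subvariety of $\Aut_k(M/S)$ which contains $\iota(M)$ and is tangent to $D$. The system of these varieties is denoted by $\Gal(X/S)$. We omit $S$ when it is a point.
\end{definition}

Existence is part of Proposition \ref{taylor}.

\subsection{Dimension and differential type}

Fix a chart. The formula $e^{\tau X}b=\sum_{n\ge0}X^n(b)\,\tau^n/n!$ defines a ring morphism $K\to K[[\tau]]$ which fixes $\C(S)$. The components of the flow are
\[
\varphi_i=e^{\tau X}x_i\in A[[\tau]],\qquad 1\le i\le m.
\]
We let the $\partial_j$ act on series coefficientwise. For $f\in B$ put
\[
Tf=\sum_{n\ge0}\iota^*(D^nf)\,\frac{\tau^n}{n!}\in A[[\tau]].
\]
The value of $Tf$ at $p\in U$ is the Taylor series of $\tau\mapsto f(j_p^k\exp(\tau X))$. Hence $T$ is a ring morphism, and
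\begin{equation}\label{values}
T(a\otimes b)=a\,e^{\tau X}b,\qquad T(y_i^\alpha)=\partial^\alpha\varphi_i .
\end{equation}

\begin{proposition}\label{taylor}
The variety $G=\Gal_k(X/S)$ exists, and is the closure of the zero set of $\ker T$. It is irreducible, and $T$ gives inclusions
\[
K\overset{s^*}{\hookrightarrow}\C(G)\hookrightarrow K((\tau))
\]
whose composite is the natural one. Moreover
\begin{equation}\label{dim}
\dim_S G=m+\trdeg_K K\bigl(\partial^\alpha\varphi_i:\ 1\le i\le m,\ |\alpha|\le k\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $T$, its kernel is the largest $D$-stable ideal of $B$ contained in $\ker\iota^*$. So the closure $G$ of its zero set is tangent to $D$, contains $\iota(U)$ and therefore $\iota(M)$, and lies in every closed subvariety with these two properties.

Since $A[[\tau]]$ is a domain, $G$ is irreducible and $\C(G)$ is the fraction field of $T(B)$. By \eqref{values}, this field is generated over $K$ by $e^{\tau X}(K)$ and the $\partial^\alpha\varphi_i$ with $|\alpha|\le k$. Now $K$ is algebraic over $\C(S)(x_1,\dots,x_m)$, so $e^{\tau X}(K)$ is algebraic over $\C(S)(\varphi_1,\dots,\varphi_m)$. This gives \eqref{dim}.
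\end{proof}

For finitely many elements of an extension of a differential field of characteristic zero, the transcendence degree of their derivatives of order at most $k$ is a polynomial in $k$ for large $k$ \cite[Ch.~II, \S12]{Ko}. By \eqref{dim}, the same holds for $\dim\Gal_k(X/S)$. The degree of this polynomial is the \emph{differential type} $\tdiff\Gal(X/S)$. Kolchin's theorem serves only to make this definition.

\subsection{Equivalence with the other definitions}\label{other}

This subsection may be skipped. It shows that Bonnet's theorems are not needed even if one starts from another definition of \cite[\S3.1]{CD}.

Let $R$ be the variety of $k$-jets of invertible germs $r:(\C^m,0)\to M_q$, with $q\in S$. It is a principal bundle over $M$ under the connected group $\Gamma_k$ of $k$-jets of automorphisms of $(\C^m,0)$. The flow of $X$ induces a $\Gamma_k$-invariant rational vector field $Y$ on $R$. Let $H=(H_1,\dots,H_\ell)$ generate the field $C\subset L=\C(R)$ of its first integrals.

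\begin{proposition}
For every small enough dense open set $W\subset R$, the variety $G=\Gal_k(X/S)$ is the closure of
\[
\{r'\circ r^{-1}:\ r,r'\in W,\ H(r)=H(r')\}.
\]
It is also the smallest closed subvariety tangent to $D$ which is a subgroupoid above a dense open subset of $M$.
\end{proposition}

\begin{proof}
Take $W$ affine, with $Y$ and $H$ regular on it. As in Proposition \ref{taylor}, there is a smallest closed subvariety $Z\subset R\times R$ containing the diagonal and tangent to $(0,Y)$. It is irreducible, and its ideal on $W\times W$ is the kernel of $\theta:a\otimes b\mapsto a\,e^{\tau Y}b$. By uniqueness, $Z$ is stable under the diagonal action of $\Gamma_k$. The quotient map for this action is $(r,r')\mapsto r'\circ r^{-1}$, and it sends $(0,Y)$ to $D$. By minimality on both sides, $Z$ is the preimage of $G$.

The map $\theta$ is injective on $L\otimes_C L$. Indeed, if the $b_j$ are linearly independent over $C$, their Wronskian is nonzero, so the relations $\sum_j a_jY^n(b_j)=0$ for all $n$ force $a_j=0$. Thus the $H_i\otimes1-1\otimes H_i$ generate the kernel of $\theta$ on $L\otimes_\C L$. Express finitely many generators of the ideal of $Z$ in terms of them, and shrink $W$ until the coefficients are regular. Then $Z$ is defined in $W\times W$ by $H(r)=H(r')$. This proves the first assertion.

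We finish as in \cite[\S3.2]{CD}. Since $\Gamma_k$ is irreducible, any three points of $R$ above the image of $W$ in $M$ can be moved into $W$ by one element of $\Gamma_k$. So above this image $Z$ is an equivalence relation and $G$ is a subgroupoid. Finally, a closed subvariety which is a subgroupoid above a dense open set contains $\iota(M)$, which gives minimality.
\end{proof}

\section{The specialisation theorem}

\subsection{Specialisation of power series}

Let $U$ be a chart and $q\in\rho(U)$. For $w\in A[[\tau]]$, let $w|_q\in K_q[[\tau]]$ be the series obtained by restricting the coefficients to $U_q$.

\begin{lemma}\label{minors}
Let $w_1,\dots,w_n\in A[[\tau]]$. For every $q\in\rho(U)$,
\[
\trdeg_{K_q}K_q(w_1|_q,\dots,w_n|_q)\le\trdeg_K K(w_1,\dots,w_n),
\]
with equality for general $q$.
\end{lemma}

\begin{proof}
Take a subfamily of the $w_i$. For each $N$, form the matrix $\mathcal{M}_N$ whose columns are the sequences of coefficients of the monomials of degree at most $N$ in this subfamily. It has entries in $A$ and finitely many columns. The subfamily is algebraically independent over $K$ if and only if every $\mathcal{M}_N$ has independent columns, that is, a nonzero maximal minor. Likewise, its restriction is algebraically independent over $K_q$ if and only if every $\mathcal{M}_N$ has a maximal minor which is not identically zero on $U_q$. The second condition implies the first, which proves the inequality.

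Now take a largest independent subfamily, and choose a nonzero maximal minor $\delta_N\in A$ of each $\mathcal{M}_N$. The subfamily stays independent at every $q$ which lies in all the dense open sets $\rho(\{\delta_N\ne0\})$.
\end{proof}

\subsection{Specialisation of the groupoid}\label{secspec}

We use Bertini's theorem in the following form \cite[4.5.9 and 9.7.7]{EGA}. \emph{A dominant morphism $V\to S$ of irreducible complex varieties has irreducible fibres above some dense open set if and only if $\C(S)$ is algebraically closed in $\C(V)$.} Recall also that the fibres of a dominant morphism $V\to S$ have dimension $\dim_S V$ above a dense open set.

\begin{theorem}\label{spec}
For every admissible $q$ and every $k$,
\[
\Gal_k(X|_q)\subset \Gal_k(X/S)|_{M_q\times M_q}
\quad\text{and}\quad
\dim\Gal_k(X|_q)\le\dim_S\Gal_k(X/S).
\]
For general $q$, both are equalities for every $k$.
\end{theorem}

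\begin{proof}
There are countably many $k$, so we may fix one. Put $G=\Gal_k(X/S)$. For the assertions on a given admissible $q$, choose a chart which meets $M_q$. For those on general $q$, fix any chart.

\emph{Inclusion.} The flow of $X|_q$ is the restriction of the flow of $X$. So the morphism $T_q$ attached to $X|_q$ and $U_q$ satisfies $T_q(f|_q)=(Tf)|_q$ for $f\in B$. The zero set of $\ker T_q$ thus lies in that of $\ker T$. Taking closures gives $\Gal_k(X|_q)\subset G|_{M_q\times M_q}$.

\emph{Dimensions.} For the same reason, the series which appear in \eqref{dim} for $X|_q$ are the $(\partial^\alpha\varphi_i)|_q$. Lemma \ref{minors} gives $\dim\Gal_k(X|_q)\le\dim_SG$, with equality for general $q$.

\emph{Equality of the varieties.} The subvariety $\{\rho\circ s=\rho\circ t\}$ contains $\iota(M)$ and is tangent to $D$, so it contains $G$. Hence $G|_{M_q\times M_q}$ is the fibre at $q$ of the dominant morphism $\rho\circ s:G\to S$. Consider the fields
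\[
\C(S)\subset K\subset\C(G)\subset K((\tau)).
\]
Since $\rho$ has irreducible fibres, $\C(S)$ is algebraically closed in $K$. Also $K$ is algebraically closed in $K((\tau))$: if $w$ has minimal polynomial $P$ over $K$, then $P'(w)\,dw/d\tau=0$, so $w\in K$. Therefore $\C(S)$ is algebraically closed in $\C(G)$.

By Bertini's theorem, for general $q$ the fibre $G|_{M_q\times M_q}$ is irreducible of dimension $\dim_SG$. Its closed subvariety $\Gal_k(X|_q)$ has the same dimension, so the two are equal.
\end{proof}

\begin{theorem}\label{type}
Let $q_0$ be admissible. For general $q$,
\[
\tdiff\Gal(X|_{q_0})\le\tdiff\Gal(X|_q).
\]
\end{theorem}

\begin{proof}
For general $q$ and every $k$, Theorem \ref{spec} gives
\begin{equation}\label{ineq}
\dim\Gal_k(X|_{q_0})\le\dim_S\Gal_k(X/S)=\dim\Gal_k(X|_q).
\end{equation}
The degrees of the corresponding polynomials in $k$ satisfy the same inequality.
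\end{proof}

\begin{remark}
Suppose that $S=\C^d$, $M=\C^m\times\C^d$, and $X$ has coefficients in $\mathbb{Q}(x,q)$. The minors $\delta_N$ then lie in $\mathbb{Q}(x,q)$. So \eqref{ineq} holds whenever the coordinates of $q$ are algebraically independent over $\mathbb{Q}$.
\end{remark}

\section{Second order equations}

In \cite[\S5]{CD} the groupoid of a second order equation is deduced from its differential type, by means of Cartan's classification of the pseudogroups of the plane. For the Painlev\'e equations this step can be avoided by using \eqref{ineq} at each order.

\subsection{The volume preserving groupoid}

Let $X=\partial_x+v\partial_u+F\partial_v$ be the vector field of an equation $u''=F(x,u,u')$, with $F$ rational. Suppose that $X$ preserves a nonzero rational $3$-form $\omega$. Let $O\subset\C^3$ be the open set where $X$ and $\omega$ are regular and $\omega$ does not vanish. Let $V_k$ be the set of $k$-jets of invertible formal maps between points of $O$ which preserve $dx$, $X$ and $\omega$, and let $\Vol_k$ be its Zariski closure in $\Aut_k(\C^3)$. We write $\Gal=\Vol$ when $\Gal_k(X)=\Vol_k$ for all $k$.

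\begin{lemma}\label{vol}
The variety $\Vol_k$ is irreducible and contains $\Gal_k(X)$. Its dimension $\nu_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Near each point of $O$ there are analytic coordinates $(x,a,b)$ in which $X=\partial_x$. The density of $\omega$ is then independent of $x$, so after changing $b$ we have $\omega=dx\wedge da\wedge db$. In such coordinates the maps in question are $(x+c,\psi(a,b))$, with $c$ constant and $\psi$ area preserving. Thus $V_k$ is an analytic bundle over $O\times O$ whose fibre is the group of $k$-jets of area preserving maps of $(\C^2,0)$. This group is connected, since $\psi(\lambda z)/\lambda$ joins $\psi$ to $SL_2(\C)$. So $V_k$ is a connected manifold whose dimension depends only on $k$.

If a germ $\psi$ at $0$ has Jacobian $g=1+O(|z|^k)$, then composing it with the inverse of $(a,b)\mapsto(a,\int_0^b g\,db)$ gives an area preserving germ with the same $k$-jet. Hence $V_k$ is defined in $\Aut_k(O)$ by the algebraic conditions that $dx$, $X$ and $\omega$ be preserved to order $k-1$. It is therefore an irreducible variety. It contains the identity and is stable under the flow, so its closure contains $\Gal_k(X)$.
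\end{proof}

\subsection{The Painlev\'e equations}

Let $P_J(q)$, for $J=\mathrm{I},\dots,\mathrm{VI}$, be the Painlev\'e equations in their usual form \cite[\S14.4]{In}. We use three known facts.

\begin{enumerate}
\item[(a)] The vector field of $P_J(q)$ preserves $\mu\,dx\wedge du\wedge dv$, where $\mu$ is respectively
\[
1,\quad 1,\quad \frac{x}{u^2},\quad \frac1u,\quad \frac{x}{u(u-1)^2},\quad \frac{x(x-1)}{u(u-1)(u-x)}.
\]
This is the identity $X(\mu)+\mu\,\partial_vF=0$.
\item[(b)] For $P_{\mathrm I}$ one has $\Gal=\Vol$. This is Casale's theorem \cite{Ca}, in the form recalled in \cite[\S5.3]{CD}.
\item[(c)] There are degenerations $P_J\to P_{J'}$ along the arrows
\[
P_{\mathrm{VI}}\to P_{\mathrm V}\to P_{\mathrm{IV}}\to P_{\mathrm{II}}\to P_{\mathrm I},
\qquad P_{\mathrm{III}}\to P_{\mathrm{II}}
\]
(see \cite[\S14.4]{In} and \cite{OO}). Each is a rational family of equations $E(q',\epsilon)$, defined at $\epsilon=0$, with $E(q',0)=P_{J'}(q')$. For $\epsilon\neq0$, the equation $E(q',\epsilon)$ is obtained from some $P_J(q)$ by affine changes of $x$ and of $u$.
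\end{enumerate}

\begin{theorem}[Casale--Davy]
For each $J$ and for general $q$, the equation $P_J(q)$ satisfies $\Gal=\Vol$.
\end{theorem}

\begin{proof}
Call an equation \emph{large} if $\dim\Gal_k\ge\nu_k$ for all $k$. Affine changes of $x$ and $u$ preserve this property, since they conjugate the vector fields up to a constant factor. By \eqref{ineq}, if one member of a family is large, so is the general member.

By (b), $P_{\mathrm I}$ is large. Suppose that $P_J\to P_{J'}$ and that some $P_{J'}(q')$ is large. Then some member of $E$ with $\epsilon\ne0$ is large. Hence some $P_J(q)$ is large, and so is the general one. Going up the arrows, the general member of each family is large. Fact (a) and Lemma \ref{vol} then give $\Gal_k=\Vol_k$ for all $k$.
\end{proof}

\end{document}
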